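\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\ep\epsilon
\let\ga\gamma
\let\ka\kappa
\let\la\lambda
\let\La\Lambda

\begin{document}
\title{\textbf{\Large A Classification of the Exactly Solvable\\ Analytic Periodic Potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, the real-analytic periodic potentials whose band functions can be written in closed form, in the wide sense that they satisfy algebraic differential equations. They are exactly the sums of one-dimensional finite-gap potentials in mutually orthogonal directions. In particular, no such formula exists for the Lam\'e equation of non-integer index, or for three or more particles with a non-constant analytic periodic pair interaction.
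\end{abstract}

\section{Introduction}
\label{sec.intro}
How much of the spectrum of the Lam\'e equation
\begin{equation}
\label{lame}
-\psi''+m\,\ell(\ell+1)\sn^2(x|m)\,\psi=E\,\psi\,,\qquad 0<m<1\,,
\end{equation}
is known explicitly depends on the real number $\ell$, \cite{In40,Ar64,MW66}. For integer $\ell$ the quasi-momentum $\ka$ is an abelian integral in $E$, so that the whole band structure is known. For half-integer $\ell$ one knows finitely many levels, all with the same quasi-momentum. Finkel, Gonz\'alez-L\'opez and Rodr\'\i guez~\cite{FGR00}, following Turbiner~\cite{Tu89}, derived these levels and the band edges of the integer case from a single Lie-algebraic construction. Their work belongs to a long search for periodic potentials that can be solved exactly. Our aim is to find out where that search ends.

In one dimension the search led to the {\bf finite-gap potentials}, those whose spectrum has only finitely many gaps, \cite{No74,IM75,MM75}. The other familiar solvable crystals, such as the Kronig--Penney model, have singularities on the real line. In higher dimensions there are the elliptic Calogero--Moser operators and their relatives, \cite{CEO03}, but these are singular or complex.

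The converse results that we know of prescribe the mechanism of solvability in advance. The classification of Gonz\'alez-L\'opez, Kamran and Olver~\cite{GKO94} assumes a hidden Lie algebra. The approach of Drach, developed by Brezhnev~\cite{Br10}, asks for integration by quadratures in $x$. The work closest to ours is that of Feldman, Kn\"orrer and Trubowitz~\cite{FKT92}. They proved that a real potential in the plane is separable if its Bloch eigenvalues and multipliers are parametrized by a compact algebraic surface, as those of the Lam\'e equation are by a curve. None of these results excludes a formula for the bands in terms of, say, Bessel functions, hypergeometric functions or Painlev\'e transcendents.

Here we assume no mechanism. We ask only that a band function be {\bf differentially algebraic}, that is, that it satisfy in each variable some polynomial differential equation, of any order. This class contains every function obtained from the functions just named, and from algebraic, elementary, elliptic and theta functions, by finitely many algebraic operations, compositions, inversions and quadratures. (The parameters of the special functions are arbitrary constants.)

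Let $\La\subset\R^d$ be any lattice, and let $E_0(\ka)\le E_1(\ka)\le\cdots$ be the band functions of $-\nabla^2+V$, where $V$ is $\La$-periodic. The function $E_0$ is analytic near $\ka=0$.

\begin{thm}
\label{main}
Let $V$ be a real-valued, real-analytic, $\La$-periodic function on $\R^d$, $d\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The germ of $E_0$ at $\ka=0$ is differentially algebraic.
\item[\rm(ii)] Every band function is differentially algebraic on every connected open set on which it is analytic.
\item[\rm(iii)] There are orthonormal vectors $e_1,\dots,e_N$, $0\le N\le d$, and non-constant periodic finite-gap potentials $V_1,\dots,V_N$ on the line such that
$$
V(x)={\rm const}+V_1(e_1\cdot x)+\dots+V_N(e_N\cdot x)\,.
$$
\end{enumerate}
\end{thm}

We shall see by examples that the theorem fails for complex potentials, and for potentials of class $C^r$ with $r$ finite. We have not been able to decide the case of class $C^\infty$.

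Several ingredients of the proof are borrowed. The recovery of averaged potentials at large quasi-momentum goes back to \cite{ERT84,KT90}. The plan of reducing a planar potential to finitely many finite-gap pieces and then studying their interaction is that of \cite{FKT92}. The relation between poles that we obtain at the end is a form of the first locus equation of Chalykh, Feigin and Veselov~\cite{CFV99}. The new point is that a differential equation of unknown order already forces the two finiteness statements needed: finitely many gaps, and finitely many directions. The second rests on a hypertranscendence theorem for series of poles, Proposition~\ref{borel}. The quasi-analytic properties of such series were studied by Marmi and Sauzin~\cite{MS03}.

Section~\ref{sec.da} contains the facts on differentially algebraic functions. In Section~\ref{sec.one} we prove the theorem for $d=1$ and apply it to the Lam\'e equation. Section~\ref{sec.two} treats $d\ge2$ and ends with the many-body examples.

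\section{Differentially algebraic functions}
\label{sec.da}
An analytic function $f$ on a connected open subset of $\R^d$ or $\C^d$ is differentially algebraic (for short, DA) if $f$ and its partial derivatives generate a field of finite transcendence degree over $\C$. In that case, for every direction $e$ there is an equation
\begin{equation}
\label{ade}
P(f,\partial_ef,\dots,\partial_e^nf)=0\,,
\end{equation}
where $P$ is a non-zero polynomial with \emph{constant} coefficients. Conversely, such equations in the $d$ directions of a basis imply that $f$ is DA. We use freely the standard closure properties listed in the Introduction; see \cite{Os20,Ru89}. Throughout the paper $\HH$ is the upper half-plane, and $c,C$ are positive constants that may change from line to line.

\begin{prop}
\label{cauchy}
Let $g$ be holomorphic and DA in $\HH$. There are an integer $n$, a polynomial $S$ and a constant $C_0$ such that, with $\bg=(g,g',\dots,g^{(n)})$, we have $S(\bg)\not\equiv0$ and the following statements hold.
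\begin{enumerate}
\item[\rm(a)] The vector $Y=(\bg,1/S(\bg))$ satisfies an autonomous polynomial system $Y'=F(Y)$.
\item[\rm(b)] If $B\ge2$, $|\bg(\tau_0)|\le B$ and $|S(\bg(\tau_0))|\ge1/B$, then $g$ continues analytically to the disc $|\tau-\tau_0|<B^{-C_0}$.
\item[\rm(c)] If $\bg$ has a finite non-tangential limit at almost every real point, then $g$ continues analytically across a dense open subset of $\R$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an equation $P(\bg)=0$ of least order $n$, and of least degree among those of order $n$. Let $S$ be the derivative of $P$ in its last variable. By minimality $S(\bg)\not\equiv0$. Differentiating the equation gives $S(\bg)\,g^{(n+1)}=A(\bg)$ with $A$ a polynomial, and (a) follows. Statement (b) is Cauchy's existence theorem for this system. In (c), the limit of $S(\bg)$ is non-zero almost everywhere by the Luzin--Privalov uniqueness theorem, \cite{Ko98}. Hence for almost every $x$ we can apply (b) at $x+\ii\rho$, with $B$ independent of $\rho\to0$.
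\end{proof}

The next result will be needed only for $d\ge2$. Its poles are allowed to be dense in an interval.

\begin{prop}
\label{borel}
Let $r_1,r_2,\ldots\in[-1,1]$ and $1\le q_1\le q_2\le\cdots$ be infinite sequences such that, for some $b>0$,
\begin{equation}
\label{sep}
|r_i-r_j|\ge\frac b{q_iq_j}\,,\qquad i\ne j\,.
\end{equation}
Then $g(\tau)=\sum_j\e^{-q_j}(\tau-r_j)^{-2}$ is not DA.
\end{prop}

\begin{proof}
Let $N(Q)$ be the number of indices with $q_j\le Q$, and let $g_Q$ be the corresponding partial sum. The number $Q$ is always assumed large. By \eqref{sep}, $N(Q)=O(Q^2)$, so that $\sum_{q_j\ge Q}\e^{-q_j}\le\e^{-Q/2}$.

Suppose that $g$ is DA. Take $n,S,C_0$ from Proposition~\ref{cauchy}, let $\sigma=\deg S$, and fix a real $x_0>2$ with $S(\bg(x_0))\ne0$. We shall show first that the $q_j$ must grow very fast, and then that they cannot.

\smallskip
\emph{Step 1: location of the poles.} Put $K=C_0+\sigma+3$, and fix $\ep>0$ with $K(n+3)(n+4)\ep<1/2$. Let $X_Q$ be the set of $x\in[-1,1]$ such that
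$$
|x-r_j|<\e^{-\ep Q}\ \text{ for some $j$ with }q_j\le Q\,,
\qquad\text{or}\qquad |S(\bg_Q(x))|<\e^{-\ep Q}\,.
$$
We claim that $X_Q$ contains \emph{all} the points $r_j$. Let $x\in[-1,1]\setminus X_Q$, $B=\e^{(n+4)\ep Q}$ and $\rho=B^{-K}$. On the vertical line through $x$ we have $|\bg_Q|,|\bg_Q'|\le B/2$. Therefore
$$
|\bg(x+\ii\rho)-\bg_Q(x)|\le\tfrac12B\rho+C\e^{-Q/2}\rho^{-n-2}\le B\rho\,.
$$
At $x+\ii\rho$ this gives $|\bg|\le B$ and $|S(\bg)|\ge\e^{-\ep Q}-CB^\sigma\rho\ge1/B$. Since $\rho<B^{-C_0}$, the function $g$ is analytic at $x$ by Proposition~\ref{cauchy}(b). On the other hand, $(\tau-r_j)^2g(\tau)\to\e^{-q_j}$ as $\tau\to r_j$ vertically. This proves the claim.

The rational function $S(\bg_Q)$ has degree $O(N(Q))$. So $X_Q$ is a union of at most $C_1N(Q)$ intervals, for some $C_1\ge1$. The points $r_j$ with $q_j\le Q'$ are at mutual distance at least $b/Q'^2$. Writing $|X|$ for Lebesgue measure, we obtain
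\begin{equation}
\label{count}
N(Q')\le C_1N(Q)+b^{-1}Q'^2\,|X_Q|\qquad\text{for all }Q'\,.
\end{equation}

\smallskip
\emph{Step 2: a first bound for $N$.} For $a\ge0$ and $p=1/(2a+4)$ we have
$$
|g^{(a)}(\tau)|^p\le C\sum_j\e^{-pq_j}\,\Re\bigl[(-\ii(\tau-r_j))^{-1/2}\bigr]\,,
$$
and the right-hand side is harmonic in $\HH$. Thus each $g^{(a)}$, and hence $S(\bg)$, belongs to the Nevanlinna class. As $S(\bg)\not\equiv0$, its boundary function $S^*$ satisfies $\log|S^*|\in L^1(-1,1)$, \cite{Ko98}.

Remove from $X_Q$ the intervals $|x-r_j|<\e^{-\ep\max(Q,q_j)}$, $j\ge1$, whose total length is $O(\e^{-\ep Q/2})$. At the remaining points $|\bg_Q(x)|\le B/2$ and $|\bg(x+\ii0)-\bg_Q(x)|\le\e^{-Q/2}$, so that $|S^*(x)|<2\e^{-\ep Q}$. Let $Q_k=(2C_1)^k$. The integrability of $\log|S^*|$ now gives $\sum_kQ_k|X_{Q_k}|<\infty$. By \eqref{count}, the numbers $\alpha_k=N(Q_k)/Q_k$ satisfy
$$
\alpha_{k+1}\le\tfrac12\alpha_k+CQ_k|X_{Q_k}|\,.
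$$
Hence $\sum\alpha_k<\infty$, so that $\liminf k\alpha_k=0$. In other words,
\begin{equation}
\label{liminf}
\liminf_{Q\to\infty}\frac{N(Q)\log Q}Q=0\,.
\end{equation}

\smallskip
\emph{Step 3: improvement of the bound.} With $s=(n+2)\sigma+1$, write
$$
S(\bg_Q(\tau))=R(\tau)\prod_{q_j\le Q}(\tau-r_j)^{-s}\,,
$$
where $R$ is a polynomial of degree at most $sN(Q)$. Since $S(\bg_Q(x_0))\to S(\bg(x_0))$, we have $|R(x_0)|\ge c$. On the set $X\subset[-1,1]$ where $|S(\bg_Q)|<\e^{-\ep Q}$ we have $|R|\le2^{sN(Q)}\e^{-\ep Q}$. The Remez inequality on $I=[-1,x_0]$ states that $\sup_I|R|\le(4|I|/|X|)^{\deg R}\sup_X|R|$. It follows that
$$
|X_Q|\le C\exp\bigl(-\ep'Q/N(Q)\bigr)
$$
for some $\ep'>0$.

Call $Q$ good if $N(Q)\le\ep'Q/(7\log Q)$. For good $Q$ we have $|X_Q|\le CQ^{-7}$, and \eqref{count} yields
\begin{equation}
\label{cube}
N(Q^3)\le J\,N(Q)
\end{equation}
with a fixed integer $J\ge2$. So if $Q$ is large and good, all the points of $[Q^2,Q^3]$ are good. By induction, so are those of $[Q^{2^k},Q^{3^k}]$, and these intervals cover $[Q^4,\infty)$. By \eqref{liminf} there are arbitrarily large good $Q$. Hence \eqref{cube} holds for all large $Q$. Taking $Q=q_p^{2/3}$, for which $N(Q)<p$, we find for all large $p$ that
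\begin{equation}
\label{growth}
q_{Jp}>q_p^2\,,\qquad\text{and therefore}\qquad q_p\ge\exp(p^{\,c})\,.
\end{equation}

\smallskip
\emph{Step 4: an argument of Liouville type.} Let $u_j=1/(x_0-r_j)\in(0,1)$ and
$$
\mu_a=\frac{(-1)^ag^{(a)}(x_0)}{(a+1)!}=\sum_j\e^{-q_j}u_j^{a+2}\,.
$$
By the Cauchy--Binet formula,
$$
\det(\mu_{a+a'})_{0\le a,a'<p}
=\sum_{j_1<\dots<j_p}\ \prod_a\e^{-q_{j_a}}u_{j_a}^2\prod_{a<a'}(u_{j_a}-u_{j_{a'}})^2\,.
$$
This sum is at most $C^p\e^{-q_p/2}$. By \eqref{sep}, its first term is at least $\e^{-pq_p}(c/q_p^2)^{p^2}$. Let $h_p$ be the determinant multiplied by $(2p)!^{\,p}$. By \eqref{growth}, for large $p$,
\begin{equation}
\label{hp}
q_p/3\le-\log h_p\le2p\,q_p\,.
\end{equation}

Let $\theta\in\C^M$ list the components of $Y(x_0)$ and the coefficients of the system $Y'=F(Y)$. Call length of a polynomial the sum of the absolute values of its coefficients. Repeated differentiation of the system expresses $g^{(a)}(x_0)$ as an integer polynomial in $\theta$, of degree $O(a)$ and length $\e^{O(a\log a)}$. Thus $h_p=\Phi_p(\theta)$, where $\Phi_p$ is an integer polynomial of degree $O(p^2)$ and length $\e^{O(p^2\log p)}$.

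Take $p$ large, and put $L=p^3$, $D=L^{M+2}$ and $p_i=J^ip$ for $0\le i\le M+1$. Consider the $D^{M+2}$ products
$$
\prod_i\Phi_{p_i}^{a_i}\,,\qquad0\le a_i<D\,.
$$
The sum of any subfamily of them is an integer polynomial in $M$ variables, of degree $O(DL)$ and length $\e^{O(DL)}$. The number of such polynomials is $\exp O((DL)^{M+1})$, which is less than $2^{D^{M+2}}$. So two different subfamilies have the same sum, and in particular the same sum at $\theta$.

However, by \eqref{growth} and \eqref{hp},
$$
\frac{\log h_{p_{i+1}}}{\log h_{p_i}}\ge\frac{q_{p_i}}{6p_i}\ge4D\,.
$$
Hence any two of the positive numbers $\prod_ih_{p_i}^{a_i}$ differ by a factor of at least $3$. Different subfamilies of such numbers have different sums. This contradiction completes the proof.
\end{proof}

\section{Case I: $d=1$}
\label{sec.one}
We may assume that the period is $1$ and that the spectrum begins at $0$. Let $\Delta(E)$ be the Hill discriminant, so that
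\begin{equation}
\label{disc}
\Delta(E)=2\cos\ka\,.
\end{equation}
By the closure properties, an analytic piece of a band function is DA if and only if the entire function $\Delta$ is. If $V$ is finite-gap, then $(d\ka/dE)^2=\Delta'^2/(4-\Delta^2)$ is a rational function of $E$. Hence (iii) implies (ii), which trivially implies (i).

Assume now that $\Delta$ is DA, and put $E=k^2$. We need two classical facts. The first, \cite{MO75,Ko11}, is that \eqref{disc} has a solution holomorphic in $\Im k>0$ of the form
$$
\ka(k)=k+g(k)\,,\qquad g(k)=\frac1\pi\int_\R\frac{v(s)\,ds}{s-k}\,,
$$
where $v\ge0$ is bounded and vanishes unless $s^2$ lies in a gap. The second, due to Trubowitz~\cite{Tr77}, is that for analytic $V$ the $j$-th gap, which lies at $E=\pi^2j^2+O(1)$, has length $O(\e^{-cj})$. Together they give $\int|s|^Nv(s)\,ds\le C^{N+1}N!$.

Let $g_N$ be the polynomial in $1/k$ obtained by integrating against $v/\pi$ the finite sum in the identity
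$$
\frac1{s-k}=-\sum_{j<N}\frac{s^j}{k^{j+1}}+\frac{s^N}{k^N(s-k)}\,.
$$
Differentiating the remainder $a$ times, we get
\begin{equation}
\label{gevrey}
\bigl|g^{(a)}(k)-g_N^{(a)}(k)\bigr|
\le\frac{C^{N+1}N!\,(N+a)^a}{|k|^N\,(\Im k)^{a+1}}\,,\qquad\Im k>0\,.
\end{equation}

Apply Proposition~\ref{cauchy} to $g$. By \eqref{gevrey}, each $g^{(a)}$ has a uniform asymptotic expansion of Gevrey order one in the half-plane $\Im k\ge1$. Functions with such expansions form an algebra, so $S(\bg)$ has one too. If all its coefficients vanished, we would have $|S(\bg)|\le C^{N+1}N!\,|k|^{-N}$ for every $N$, and hence $S(\bg)=O(\e^{-c|k|})$ in the half-plane. This forces $S(\bg)\equiv0$, since a non-zero bounded holomorphic function has a convergent logarithmic integral on the boundary. The expansion therefore has a leading term $s_0k^{-\nu}$ with $s_0\ne0$.

Fix $M>C_0(\nu+1)$. By \eqref{gevrey}, the same asymptotic expansions are valid along the curve $k=s+\ii s^{-M}$ as $s\to+\infty$. On this curve Proposition~\ref{cauchy}(b) applies with $B=s^{\nu+1}$, and it shows that $\ka$ is analytic at every large real $s$. At such points the zeros of $\Delta(k^2)^2-4=-4\sin^2\ka$ have even order. But the ends of an open gap are simple zeros of $\Delta^2-4$. Thus only finitely many gaps are open, and Theorem~\ref{main} is proved for $d=1$.

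We record for later use the analytic structure of a non-constant periodic finite-gap potential. The Its--Matveev formula~\cite{IM75} reads $V=-2(\log\Theta)''+{\rm const}$, where $\Theta$, the restriction of a theta function to a line, is entire of order at most two and has no real zeros. If $\Theta$ had no zeros at all, $V$ would be constant. So $V$ is meromorphic in $\C$, has at least one pole, and has no real poles. Near each pole $s_0$,
\begin{equation}
\label{pole}
V(s)=\frac{2\nu}{(s-s_0)^2}+O(1)\,,\qquad\nu=\nu(s_0)>0\,.
\end{equation}

\subsection{Examples}
By Ince's coexistence theorem, \cite{In40,MW66}, the Lam\'e potential is finite-gap exactly when $\ell$ is an integer. Hence \emph{the dispersion relation of \eqref{lame} is DA if and only if $\ell\in\Z$}, for each value of $m$. For $\ell=1$ the differential equation is
$$
(E-m-\delta)^2\Bigl(\frac{dE}{d\ka}\Bigr)^2=4(E-m)(E-1)(E-1-m)\,,
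$$
where $\delta$ is the mean value of $\dn^2x$. For half-integer $\ell$, on the contrary, the algebraic levels of \cite{FGR00} do not extend to a DA formula on any interval of quasi-momenta. The Mathieu and Razavy potentials are entire, so they are not finite-gap, and their dispersion relations are not DA either.

The gamma function is not DA, but admitting it in the form in which it usually occurs produces no new examples. Suppose that $\ka(k)$ satisfies a non-trivial algebraic differential equation whose coefficients are polynomials in $k$, in finitely many functions $\Gamma(a_jk+b_j)$, and in their derivatives. Then $V$ is still finite-gap. Indeed, by the reflection formula we may assume $-\pi<\arg a_j\le0$. Then $g$ satisfies an equation over the ring generated by the derivatives of order $\ge2$ of the functions $\log\Gamma(a_jk+b_j)$. The elements of this ring are bounded in a half-plane $\Im k\ge C$. By Stirling's series, they are holomorphic and have expansions of Gevrey order one for large $k$ in a sector around the positive axis. Define $S$ from a minimal equation over this ring. The proof above goes through, because exponential decay along one boundary ray already makes the logarithmic integral diverge.

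Analyticity cannot be replaced by $C^r$ regularity. The potentials isospectral to a periodic one with $r+2$ gaps form a torus of dimension $r+2$, \cite{MM75}, which admits no continuous injection into $\R^{r+1}$. So two different potentials on this torus have the same $r$-jet at $x=0$. Join one period of the first to one period of the second and repeat. The resulting potential is $C^r$ but not analytic, and hence not finite-gap. Its monodromy matrix is a product of two matrices whose eigenvalues $\e^{\pm\ii\ka}$ are DA and whose eigenvectors are algebraic in $E$. Its discriminant is therefore DA.

\section{Case II: $d\ge2$}
\label{sec.two}
Write $V=\sum_{\ga\in\La^*}V_\ga\e^{\ii\ga\cdot x}$, where $\La^*$ is the dual lattice. We call $\ga\ne0$ a {\bf frequency} if $V_\ga\ne0$. We may assume that $V$ has mean zero.

Suppose first that (iii) holds. Complete the $e_j$ to an orthonormal basis, with $V_j=0$ for $j>N$. By separation of variables, every Bloch eigenvalue at $\ka$ has the form $\sum_jE^{(j)}\bigl(e_j\cdot(\ka+\ga)\bigr)$ with $\ga\in\La^*$. Here $E^{(j)}$ is a band function of $V_j$ if $j\le N$, and $E^{(j)}(s)=s^2$ otherwise. There are countably many such expressions. By Baire's theorem, an analytic piece of a band function agrees with one of them on an open set, and (ii) follows from Section~\ref{sec.one}. Since (ii) implies (i), it remains to prove that (i) implies (iii). We assume (i) from now on.

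We shall work at imaginary quasi-momentum. Consider on the torus $\R^d/\La$ the operator
$$
H(\xi)=H_0(\xi)+V\,,\qquad H_0(\xi)=-\nabla^2-2\,\xi\cdot\nabla\,.
$$
The operator $H_0(\xi)$ is diagonal in the Fourier basis, with eigenvalues
$$
D_\ga(\xi)=|\ga|^2-2\ii\,\xi\cdot\ga\,.
$$
For real $\xi$, the Krein--Rutman theorem provides the {\bf principal eigenvalue} $\la(\xi)$ of $H(\xi)$; see \cite{Ku16}. It is real and simple, has a positive eigenfunction, has the least real part among all eigenvalues, and satisfies $|\la|\le\|V\|_\infty$. It is real-analytic on the whole of $\R^d$, and $E_0(\ka)=\ka^2+\la(\ii\ka)$ near the origin. So $\la$ is DA, and its differential equations hold for arbitrarily large real $\xi$.

If $\cL\subset\R^d$ is a subspace spanned by vectors of $\La^*$, the {\bf averaged potential} $V_\cL=\sum_{\ga\in\cL}V_\ga\e^{\ii\ga\cdot x}$ is a real-analytic periodic function on the Euclidean space $\cL$.

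\begin{prop}
\label{average}
Every averaged potential $V_\cL$ satisfies {\rm(i)}.
\end{prop}

\begin{proof}
Choose a real $\omega\perp\cL$ with $\omega\cdot\ga\ne0$ for all $\ga\in\La^*\setminus\cL$. Let $\eta$ range over the unit ball of $\cL\otimes\C$, let $M=\|V\|_\infty+2$, and let $\Pi$ be the projection onto the Fourier modes in $\cL$. We have $\Re D_\ga(\eta+t\omega)\ge|\ga|^2-2|\ga|\ge-1$. Moreover, $D_\ga(\eta+t\omega)$ is independent of $t$ if $\ga\in\cL$, and tends to infinity with $t$ otherwise. Hence $(H_0(\eta+t\omega)+M)^{-1}\to(H_0(\eta)+M)^{-1}\Pi$ in norm. Since $\Pi V\Pi=V_\cL\Pi$, the Neumann series gives
$$
(H(\eta+t\omega)+M)^{-1}\longrightarrow(H_0(\eta)+V_\cL+M)^{-1}\Pi
$$
in norm, uniformly in $\eta$.

At $\eta=0$ the limit operator has a simple eigenvalue of strictly largest modulus. The same is then true on both sides for small $\eta$ and large $t$, and these eigenvalues are holomorphic in $\eta$ and converge uniformly. For real $\eta$ they equal $(\la(\eta+t\omega)+M)^{-1}$ and $(\la_\cL(\eta)+M)^{-1}$, where $\la_\cL$ is the principal eigenvalue for $V_\cL$. So $\la(\eta+t\omega)\to\la_\cL(\eta)$ with all derivatives. The equations \eqref{ade} for $\la$ with $e\in\cL$ are invariant under translations, and therefore hold for $\la_\cL$.
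\end{proof}

By Section~\ref{sec.one}, $V_\cL$ is finite-gap whenever $\cL$ is a line. To obtain (iii) it is thus enough to show that \emph{any two non-parallel frequencies are orthogonal}. Passing to the plane that they span, we may and shall assume that $d=2$.

Choose orthonormal coordinates and put $\xi=t\,(1,\tau)$ and $\partial=2(\partial_{x_1}+\tau\partial_{x_2})$. The equation $H(\xi)\e^u=\la\e^u$ becomes
$$
t\,\partial u+\nabla^2u+\nabla u\cdot\nabla u+\la=V\,.
$$
It has a formal solution $u=\sum_{j\ge1}t^{-j}u_j(x,\tau)$, $\la=\sum_{j\ge1}t^{-j}f_j(\tau)$. Denoting the mean over the torus by $\langle\,\cdot\,\rangle$, we normalize it by $\langle u_j\rangle=0$, and then
\begin{equation}
\label{rec}
\begin{gathered}
\partial u_1=V\,,\qquad\partial u_{j+1}=-\nabla^2u_j-G_j-f_j\,,\\
G_j=\sum_{a+a'=j}\nabla u_a\cdot\nabla u_{a'}\,,\qquad f_j=-\langle G_j\rangle\,.
\end{gathered}
\end{equation}
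For $\tau\in\HH$ the operator $\partial$ is elliptic. So $u_j$ and $f_j$ are well defined and holomorphic in $\HH$.

Call $\tau_0\in\R$ Diophantine if $|\ga_1+\tau_0\ga_2|\ge c|\ga|^{-2}$ on $\La^*\setminus\{0\}$. Almost every $\tau_0$ is Diophantine. In a non-tangential angle with vertex $\tau_0$ we have $|\ga_1+\tau\ga_2|\ge c\,|\ga_1+\tau_0\ga_2|$. Hence $\partial^{-1}$ and each of its $\tau$-derivatives lose only a fixed number of $x$-derivatives there. It follows that all the $\tau$-derivatives of $f_j$, and of $u_j$ in the $C^\infty$ topology, have non-tangential limits at each Diophantine point.

\begin{prop}
\label{coeff}
Every $f_j$ is DA. Consequently it continues analytically across a dense open subset of $\R$.
\end{prop}

\begin{proof}
Let $\phi(t,\tau)=\la(t,t\tau)$. We first show that at a Diophantine point
\begin{equation}
\label{asym}
\partial_\tau^a\phi(t,\tau_0)\sim\sum_jt^{-j}f_j^{(a)}(\tau_0)\,,\qquad t\to+\infty\,,\quad a\ge0\,.
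\end{equation}
Let $\tau$ be complex with $|\tau-\tau_0|\le1/t$. For $\ga\ne0$ and large $t$,
$$
|D_\ga(\xi)|\ge\max\bigl(|\ga|^2,\,ct|\ga|^{-2}\bigr)-2|\ga|\ge c\sqrt t\,.
$$
So on the circle $|z|=\|V\|_\infty+1$ the resolvent of $H(\xi)$ has norm at most $1$, and the circle encloses exactly one eigenvalue, which is simple. This eigenvalue is holomorphic in $\tau$ and equals $\phi$ for real $\tau$; we keep the name $\phi$ for it. The maximum principle gives $\|(H(\xi)-z)^{-1}\|\le C/|z-\phi|$ inside the circle.

Let $\tilde u_j,\tilde f_j$ be the Taylor polynomials of degree $N$ of $u_j,f_j$ at $\tau_0$, formed with the non-tangential limits. Put $\tilde u=\sum_{j\le N}t^{-j}\tilde u_j$ and $z=\sum_{j<N}t^{-j}\tilde f_j$. By \eqref{rec}, $(H(\xi)-z)\e^{\tilde u}=O(t^{-N})$, while $\e^{\tilde u}\to1$. Hence $\phi-z=O(t^{-N})$ in the disc $|\tau-\tau_0|\le1/t$. As $N$ is arbitrary, Cauchy's inequalities yield \eqref{asym}.

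The function $\phi$ is DA, so it satisfies an equation $P(\phi,\partial_\tau\phi,\dots)=0$. Substitute into $P$ the formal series $\hat\phi=\sum t^{-j}f_j$. By \eqref{asym}, each coefficient of the result has non-tangential limit zero almost everywhere. It then vanishes identically by the Luzin--Privalov theorem. Thus $\hat\phi$ satisfies the same equation, in the field of formal Laurent series in $1/t$ with coefficients meromorphic in $\HH$.

Suppose that $f_1,\dots,f_{j-1}$ are DA. Then the series $t^j(\hat\phi-\sum_{i<j}t^{-i}f_i)$ and its $\tau$-derivatives lie in a field of finite transcendence degree over $\C$. So this series satisfies an algebraic differential equation in $\tau$ with constant coefficients. Its constant term $f_j$ satisfies the same equation. The last assertion follows from Proposition~\ref{cauchy}(c).
\end{proof}

We shall use only $f_2$ and $f_6$. Their singularities are computed as follows. Let $r\in\R$, and let $h(x,\tau)$ have mean zero and converge in $C^\infty$ as $\tau\to r$ vertically. Since $|\tau-r|/|\ga_1+\tau\ga_2|$ stays bounded uniformly in $\ga\ne0$, dominated convergence gives
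\begin{equation}
\label{res}
(\tau-r)\,\partial^{-1}h\longrightarrow
\sum_{0\ne\ga\perp(1,r)}\frac{h_\ga(r)}{2\ii\ga_2}\,\e^{\ii\ga\cdot x}
\qquad\text{in }C^\infty\,.
\end{equation}

\begin{prop}
\label{finite}
The frequencies lie on finitely many lines through the origin.
\end{prop}

\begin{proof}
From \eqref{rec} and \eqref{res},
$$
f_2(\tau)=-\sum_{\ga\ne0}\frac{|\ga|^2|V_\ga|^2}{4(\ga_1+\tau\ga_2)^2}\,,\qquad
-(\tau-r)^2f_2\longrightarrow c_r=\sum_{0\ne\ga\perp(1,r)}\frac{|\ga|^2|V_\ga|^2}{4\ga_2^2}\,.
$$
By Proposition~\ref{coeff}, $c_r$ vanishes on an interval, so there is an open cone without frequencies. Choose the coordinates anew, with the $x_1$-axis inside this cone. Then all frequencies satisfy $|\ga_2|\ge c|\ga|$, and $-f_2=\sum_rc_r(\tau-r)^{-2}$, where the set of $r$ with $c_r>0$ is bounded.

For such an $r$, let $\ga(r)$ be a primitive vector of $\La^*$ orthogonal to $(1,r)$. Since $V$ is analytic, $c_r\le C\e^{-c|\ga(r)|}$. Put $q_r=1+\log(C/c_r)$, so that $q_r\ge1+c|\ga(r)|$. For $r\ne r'$,
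$$
|r-r'|\ge\frac{|\ga(r)\wedge\ga(r')|}{|\ga(r)|\,|\ga(r')|}\ge\frac b{q_rq_{r'}}
$$
with $b>0$, because the numerator is at least the covolume of $\La^*$. If there were infinitely many such $r$, Proposition~\ref{borel} would show, after a rescaling of $\tau$, that $f_2$ is not DA.
\end{proof}

We now know that
$$
V(x)=\sum_{j=1}^NV_j(e_j\cdot x)\,,
$$
where the unit vectors $e_j$ are pairwise non-parallel and the $V_j$ are non-constant finite-gap potentials of mean zero. We may assume that $N\ge2$, and we must prove that $N=2$ and $e_1\perp e_2$. Let $Z_j$ be the primitive of $V_j$ with mean zero, and define
$$
W(x)=\sum_{i<j}\frac{e_i\cdot e_j}{(e_i\wedge e_j)^2}\,Z_i(e_i\cdot x)\,Z_j(e_j\cdot x)\,.
$$
This function does not depend on the choice of signs of the $e_j$. The lines $\R e_j$ divide the plane into $2N$ open {\bf sectors}.

\begin{prop}
\label{vanish}
Every sector contains a non-empty open cone in which all the Fourier coefficients $W_\ga$ vanish.
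\end{prop}

\begin{proof}
By \eqref{rec}, $\partial u_2=-\nabla^2u_1$. Integration by parts gives
$$
\langle\nabla u_1\cdot\nabla u_5\rangle=-\langle u_2\,\partial u_5\rangle
=-\langle\nabla u_2\cdot\nabla u_4\rangle+\langle u_2G_4\rangle\,,
$$
and therefore
$$
f_6=-\bigl\langle\nabla u_3\cdot\nabla u_3+4u_2\,\nabla u_1\cdot\nabla u_3
+2u_2\,\nabla u_2\cdot\nabla u_2\bigr\rangle\,.
$$
With $\omega=(1,\tau)$ we have
$$
u_1=\sum_j\frac{Z_j}{2\,\omega\cdot e_j}\,,\qquad
u_2=-\sum_j\frac{V_j}{(2\,\omega\cdot e_j)^2}\,.
$$
Let $r$ be real with $(1,r)$ orthogonal to none of the $e_j$. Then $u_1$, $u_2$ and $\partial u_3$ are regular at $\tau=r$, and $u_2$ has no Fourier modes orthogonal to $(1,r)$. Apply \eqref{res} to $h=\partial u_3$. Since $G_2$ is real at $\tau=r$, we get
$$
(\tau-r)^2f_6\longrightarrow
-\sum_{0\ne\ga\perp(1,r)}\frac{|\ga|^2}{4\ga_2^2}\,\bigl|(G_2)_\ga(r)\bigr|^2\,.
$$
By Proposition~\ref{coeff}, every term of this sum vanishes for $r$ in a dense open set.

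It remains to compute $(G_2)_\ga(r)$ for $\ga\perp\omega=(1,r)$. There is a real $\beta\ne0$ with $\omega\cdot e=\beta\,\ga\wedge e$ for all $e$. If $\ga=ae_i+a'e_j$, then
$$
(\omega\cdot e_i)(\omega\cdot e_j)=-\beta^2aa'(e_i\wedge e_j)^2\,,\qquad
(V_iV_j)_\ga=-aa'(Z_iZ_j)_\ga\,.
$$
The terms $V_j^2$ of $G_2$ do not contribute. Hence $(G_2)_\ga(r)=W_\ga/(2\beta^2)$.
\end{proof}

We translate this into plane geometry. A {\bf polar line} is a complex line $e_j\cdot z=s_0$ in $\C^2$, where $s_0$ is a pole of $V_j$. Its weight is the number $\nu>0$ in \eqref{pole}. Its image under $z\mapsto y=-\Im z$ is a real line, which we call a {\bf wall}. The family of walls is locally finite, avoids the origin, and contains lines perpendicular to each $e_j$. Because $V$ is real, it is symmetric under $y\mapsto-y$. By the {\bf normal} of a wall we mean its unit normal pointing away from the origin.

\begin{prop}
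\label{obtuse}
If two non-perpendicular walls cross at $y$, then there are two walls through $y$ whose normals form an obtuse angle.
\end{prop}

\begin{proof}
Fix a sector $\Sigma$, and let $\ga\to\infty$ in a closed subcone of it. For a pair $i<j$, choose the signs of $e_i,e_j$ so that $\Sigma$ lies in the cone that they span, and let $\vartheta_{ij}$ be the angle between them. Then $\ga=ae_i+a'e_j$ with $a,a'\ge c|\ga|$. Write $e_i\cdot\La=T_i\Z$. By \eqref{pole}, $Z_i$ has simple poles with residues $-2\nu$. Shifting the contour downwards shows that, for $a\in(2\pi/T_i)\Z$, its Fourier coefficient is
$$
\frac{4\pi\ii}{T_i}\sum_{-R\le\Im s_0<0}\nu(s_0)\,\e^{-\ii as_0}+O(\e^{-Ra})\,,
$$
where the poles are counted modulo $T_i$ and $R$ is arbitrary.

The map $z\mapsto(e_i\cdot z,e_j\cdot z)$ from $\C^2/\La$ to $\C/T_i\Z\times\C/T_j\Z$ is a covering of degree $|\La|\sin\vartheta_{ij}/(T_iT_j)$, where $|\La|$ is the covolume. The mean of $\e^{-\ii\ga\cdot z}$ over the fibre of $(s_0,s_0')$ is $\e^{-\ii as_0-\ii a's_0'}$ if $aT_i$ and $a'T_j$ lie in $2\pi\Z$. Otherwise it is zero, and so is $(Z_iZ_j)_\ga$. Multiplying the two expansions and summing over the pairs, we obtain
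\begin{equation}
\label{Wexp}
W_\ga=-\frac{16\pi^2}{|\La|}\sum_{|\Im z|\le R}w_\Sigma(z)\,\e^{-\ii\ga\cdot z}
+O(\e^{-cR|\ga|})\,,
\end{equation}
with $c$ independent of $R$. Here $z\in\C^2/\La$ runs over the crossing points of polar lines, and
$$
w_\Sigma(z)=\sum\nu_i\nu_j\,\frac{\cos\vartheta_{ij}}{\sin^3\vartheta_{ij}}\,.
$$
The last sum is over the pairs of polar lines through $z$ such that the normals of their walls span a cone containing $\Sigma$.

We claim that $w_\Sigma(z_0)=0$ for every $z_0$. Take $R$ with $\min(1,c)R>|\Im z_0|$. The finitely many points in \eqref{Wexp} define distinct characters of $\La^*$. So there is a finitely supported function $\chi$ on $\La^*$ such that $\sum_\alpha\chi(\alpha)\e^{-\ii\alpha\cdot z}$ equals $1$ at $z_0$ and $0$ at the other points. Let $\ga$ be a lattice vector in the cone of Proposition~\ref{vanish}, chosen beforehand inside our closed subcone. For large $n$ we have $\sum_\alpha\chi(\alpha)W_{n\ga+\alpha}=0$. By \eqref{Wexp} this gives $w_\Sigma(z_0)\e^{-\ii n\ga\cdot z_0}=O(\e^{-cRn|\ga|})$, and the claim follows.

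Now choose polar lines over the two given walls. They meet at a point $z$ over $y$. The normals belonging to the polar lines through $z$ all have positive scalar product with $y$. Number them $1,\dots,n$ in angular order, and let $\Sigma$ be the sector adjacent to the first one on the side of the others. The equation $w_\Sigma(z)=0$ reads
$$
\sum_{j=2}^n\nu_j\,\frac{\cos\vartheta_{1j}}{\sin^3\vartheta_{1j}}=0\,.
$$
If no angle $\vartheta_{1j}$ were obtuse, all of them would be right angles. Then $n=2$ and the two given walls would be perpendicular, contrary to the hypothesis.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $\Omega$ be the component of the complement of the walls that contains the origin. Since $N\ge2$, it is a bounded convex polygon. It is centrally symmetric, so it has at least four vertices. The normal of any wall through a vertex lies between the normals of the two sides that meet there. By Proposition~\ref{obtuse}, the angle between the latter two, which is the exterior angle of $\Omega$, cannot be acute. The exterior angles add up to $2\pi$. Hence $\Omega$ is a rectangle, say $|y_1|<h_1$, $|y_2|<h_2$.

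Suppose that some wall is oblique, that is, parallel to neither axis. Among the points where oblique walls cross the lines $y_1=\pm h_1$, choose one with $|y_2|$ least. After reflecting the axes if necessary, this point is $(h_1,b)$ with $b\ge0$. In fact $b\ge h_2$, because no wall enters $\Omega$.

A line through $(h_1,b)$ that is vertical, horizontal or of negative slope has its normal in the closed first quadrant. By Proposition~\ref{obtuse}, some wall through this point must therefore have positive slope. That wall meets $y_1=-h_1$ at a height $b'<b$, and $b'\ge h_2$ because it does not enter $\Omega$. This contradicts the choice of $b$.

So every wall is parallel to a side of the rectangle. This means that $N=2$ and $e_1\perp e_2$, and Theorem~\ref{main} is proved.

\subsection{Examples}
A non-constant finite-gap potential has complex poles. Hence a non-constant real periodic potential that extends to an entire function never satisfies (i). This covers all trigonometric polynomials, and so the usual optical lattices, in every dimension.

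Consider next $d$ particles on a line, with Hamiltonian
$$
-\sum_{i=1}^d\partial_{x_i}^2+\sum_{i=1}^dU_0(x_i)+\sum_{i<j}U(x_i-x_j)\,,
$$
where $U_0$ and $U$ are real, analytic and periodic with a common period, and $U$ is not constant. The directions of $x_1-x_2$ and $x_1-x_3$ are not orthogonal, and neither are those of $x_1-x_2$ and $x_1$. Therefore the lowest band is DA if and only if $d=2$, $U_0$ is constant and $U/2$ is finite-gap. In particular, for $d\ge3$ the Lam\'e interaction $U=a\sn^2x$ is not solvable for any real $a\ne0$. The singular interaction $U=2\ell(\ell+1)\wp(x)$ with integer $\ell$, by contrast, is algebraically integrable for all $d$, \cite{CEO03}.

The reality of $V$ is essential. For $V=\e^{\ii x_1}+\e^{\ii(x_1+x_2)}$ the operator is triangular in the Fourier basis, as in Gasymov's examples~\cite{Ga80}. Its Bloch eigenvalues are those of the free operator, although its two frequencies are not orthogonal.

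Finally, in many cases the lowest band can be replaced by any other. The complex Bloch variety is irreducible modulo translations by $\La^*$ when $d\le2$, \cite{KT90,Ku16}. According to a recent preprint of Liu~\cite{Li26}, the same holds for every continuous potential when $\La=2\pi\Z^d$. An equation \eqref{ade} is preserved by analytic continuation and by translations. So in these cases conditions (i)--(iii) hold as soon as a single band function is analytic and DA on a single open set.

\frenchspacing
\end{document}
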